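\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\alph*),itemsep=1pt}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\SS{\mathcal{S}}
\def\E{\mathcal{E}}
\def\F{\mathsf{F}}
\def\ev{\operatorname{ev}}
\def\dive{\operatorname{div}}
\def\ret{\mathrm{ret}}
\def\adv{\mathrm{adv}}
\def\ms{\mathrm{ms}}

\title{A cycle regularisation scheme on curved spacetimes\\ and the principle of perturbative agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an analytic regularisation and minimal subtraction scheme for scalar fields which satisfies all the axioms of Hollands and Wald for time--ordered products, including perturbative agreement for variations of the metric. The scheme is given by a closed formula. It applies to all polynomial interactions on every smooth globally hyperbolic spacetime of dimension at least three; in dimension two the axioms are known to be inconsistent. The regulator assigns a complex parameter to each cycle of a Feynman graph, and we prove that the amplitudes are jointly meromorphic in these parameters without assuming the metric to be analytic. We also show that the scheme of G\'er\'e, Hack and Pinamonti violates perturbative agreement for the metric, a question left open in their work.
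\end{abstract}

\tableofcontents

\section{Introduction}

The renormalisation of time--ordered products on curved spacetimes is governed by the axioms T1--T11 of Hollands and Wald \cite{HW01,HW02,HW05}, which build on \cite{EG,BF}. The last of these is the Principle of Perturbative Agreement (PPA). It asks that a change of the free action give the same theory whether it is treated exactly or as an interaction. Its part concerning the metric implies that the interacting stress--energy tensor is conserved \cite{HW05}, and it is an input to later work on background independence and anomalies \cite{Zahn,DHP,FZ}. Hollands and Wald proved that the axioms can be met in dimension $D\ge3$ and cannot be met for $D=2$. Their proof corrects an arbitrary prescription order by order and does not give a formula for the result.

Several explicit schemes are available. Dimensional and spectral methods have been developed in Euclidean signature \cite{Luscher,BiFe,DZ}. On analytic Lorentzian spacetimes there are the multivariate regularisation of Dang \cite{Dang} and the BPHZ scheme of Pottel \cite{Pottel}. On smooth four--dimensional spacetimes, G\'er\'e, Hack and Pinamonti \cite{GHP}, extending \cite{DFKR}, use complex powers of the squared geodesic distance together with a forest formula. They verify a list of axioms which leaves out the Wick polynomials and the metric part of the PPA, and they leave open whether the latter holds. To our knowledge, no explicit scheme has been shown to satisfy it. A covariant complex regularisation on general smooth Lorentzian spacetimes is also asked for in \cite{DZ}.

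In this work we give a scheme which satisfies all the axioms for all $D\ge3$ (Theorem \ref{th:main}). We write the Feynman propagator as an integral $\int_0^\infty K(t)\,dt$ over proper time and regularise a graph by
\[
\int \prod_{\text{edges }e}dt_e\,K(t_e)\;\prod_{\text{cycles }C}\Big(iM^2\sum_{e\in C}t_e\Big)^{s_C}.
\]
The finite part at $s=0$ is taken in one step, without a forest formula. Varying the background inserts a two--valent vertex into an edge, and this changes neither the cycles nor their lengths. This is the reason why the PPA can hold. A variation of the metric also changes the unit of proper time. We compensate for this by one additional explicit vertex, which is absent for interactions without derivatives.

The analytic basis of the scheme is Proposition \ref{pr:resolution}: a product of Lorentzian proper--time kernels becomes smooth in each Hepp sector, up to a monomial, once it is integrated against a test function. This also yields the joint meromorphic continuation of products of powers of the squared geodesic distance near the diagonal of a smooth spacetime (Corollary \ref{co:sigma}). Finally, Proposition \ref{pr:failure} shows that the scheme of \cite{GHP} violates the PPA already at one loop.

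We use a number of known ideas. Sectors and multivariate finite parts are due to Hepp and Speer \cite{Hepp,Speer}, and the Riemannian counterpart of Proposition \ref{pr:resolution} is in \cite{DZ}. In parametric form, dimensional regularisation is also insensitive to the subdivision of edges \cite{BM,Luscher}, and our additional vertex resembles its evanescent operators. Lemma \ref{le:scaling} is a variant of the scaling arguments of \cite{HW01,KM}.

Section \ref{sec:paqft} recalls the framework. In Section \ref{sec:scheme} we define the scheme, establish its properties and compute examples. Section \ref{sec:summary} contains our conclusions, and two technical proofs are given in the appendix.

\section{Time--ordered products in pAQFT}\label{sec:paqft}

\subsection{Basic definitions}

We work in perturbative algebraic quantum field theory (pAQFT) \cite{BDF}. A {\bf background} $\beta=(g,\mu)$ on a manifold $\M$ of dimension $D\ge3$ consists of a smooth globally hyperbolic metric of signature $(-,+,\dots,+)$ and a smooth real function. With $dv$ the volume density, we set
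\[
L_\beta(\phi)=-\frac12\int(g^{ab}\partial_a\phi\,\partial_b\phi+\mu\phi^2)\,dv,\qquad P=-\Box+\mu,\qquad A=dv\,P .
\]
The operator $A$ maps functions to densities, and propagators map densities to functions. Let $G_\ret,G_\adv$ be the retarded and advanced inverses of $A$. Let $\Delta_+$ be the two--point function of a quasifree Hadamard state, $\Delta_-$ its transpose, and
\begin{equation}\label{eq:feynman}
\Delta_F=\Delta_+-iG_\adv=\Delta_--iG_\ret .
\end{equation}
Observables are polynomial functionals of the off--shell field $\phi\in C^\infty(\M)$, with the product
\[
F\star G=\sum_n\frac{\hbar^n}{n!}\big\langle F^{(n)},\Delta_+^{\otimes n}G^{(n)}\big\rangle .
\]
Replacing $\Delta_+$ by $\Delta_++w$ gives an isomorphic algebra, by means of $\alpha_w=\exp\frac\hbar2\langle w,\delta^2/\delta\phi^2\rangle$. A {\bf local functional} is the integral of a polynomial in $\phi$ and its derivatives with compactly supported coefficients. The time--ordered products $T_n$ of local functionals are encoded in the formal series
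\[
S(V)=\sum_{n\ge0}\frac{i^n}{\hbar^nn!}T_n(V^{\otimes n}),\qquad dS_V(F):=\frac{d}{d\epsilon}S(V+\epsilon F)\Big|_{\epsilon=0}.
\]
The map $T_1$ defines the Wick polynomials. The axioms are listed in Theorem \ref{th:main}; we refer to \cite{HW02,HW05} for their discussion.

\subsection{The principle of perturbative agreement}

For an external source, the PPA (axiom T11a) reads
\begin{equation}\label{eq:source}
dS_V(\phi(f))=\frac i\hbar\phi(f)S(V)+i\big\langle f,\Delta_FS(V)^{(1)}\big\rangle .
\end{equation}
Now let $\beta_r$ be a smooth, compactly supported variation of $\beta$, and denote the derivative at $r=0$ by a dot. The M{\o}ller map $\Omega_r=1-G_{\ret,r}(A_r-A)$ gives a smooth family of Hadamard functions $\Delta_{+,r}=\Omega_r\Delta_+\Omega_r^T$. It also gives $*$--isomorphisms $\hat\Omega_rF=F\circ\Omega_r$ onto the algebra of $\beta$ \cite{HW01,HW05,DHP}. Put
\[
Q=\dot L=-\tfrac12\langle\phi,\dot A\phi\rangle .
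\]
The PPA for the background requires that, for every $r$--independent $V$,
\begin{equation}\label{eq:ppa}
\frac{d}{dr}\hat\Omega_rS_r(V)\Big|_{r=0}=dS_V(Q)-dS_0(Q)\star S(V).
\end{equation}
For $\mu=m^2+\xi R$ and variations of $g$ this is axiom T11b.

We shall need an equivalent form. From $\dot\Omega=-G_\ret\dot A$, $\dot G_\adv=-G_\adv\dot AG_\adv$ and \eqref{eq:feynman} one finds
\begin{equation}\label{eq:dotDelta}
\dot\Delta_F=-i\Delta_F\dot A\Delta_F+w_0,\qquad w_0:=i\Delta_-\dot A\Delta_+ .
\end{equation}
The kernel $w_0$ is smooth, because the two covectors at the middle point lie in the same half of the light cone. Since $dS_0(Q)-\frac i\hbar Q$ is a constant, expanding the $\star$--product turns \eqref{eq:ppa} into
\begin{equation}\label{eq:ppa2}
\dot S(V)=dS_V(Q)-dS_0(Q)\,S(V)+i\big\langle S(V)^{(1)},\Delta_F\dot A\phi\big\rangle+\frac\hbar2\big\langle S(V)^{(2)},w_0\big\rangle .
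\end{equation}

\section{Cycle regularisation and minimal subtraction on curved spacetimes}\label{sec:scheme}

\subsection{Definition of the scheme}

Let $U$ be a small geodesically convex neighbourhood of a point $p$, and let $\sigma$ be half the squared geodesic distance on $U^2$.

\begin{defi}
A {\bf line} is a finite sum of derivatives in $x,y$ of kernels $t^{-D/2}e^{i\sigma(x,y)/2t}a(t;x,y)$. Here $a$ is smooth on $[0,\infty)\times U^2$ and, with all its derivatives, rapidly decreasing in $t$. A line is {\bf negligible} if it is smooth up to $t=0$ and vanishes there to infinite order. In this case it can be written with a single such $a$, which vanishes to infinite order at $t=0$.
\end{defi}

By stationary phase in normal coordinates at $x$, every line $k$ has the following property:
\begin{equation}\label{eq:leaf}
\int k(t;x,y)\,\psi(x,y,z)\,dy\quad\text{is smooth in $(t,x,z)$ up to $t=0$, for every test function $\psi$.}
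\end{equation}
The same holds with $x$ and $y$ exchanged. Consider now the line
\[
K=i(4\pi it)^{-D/2}e^{i\sigma/2t}a(t;x,y),\qquad a\sim\sum_{j\ge0}a_j(x,y)(it)^j .
\]
The Schwinger--DeWitt coefficients $a_j$ are fixed by requiring that $a_0(x,x)=1$ and that $(i\partial_t-P)K$ be negligible. They are local, covariant and symmetric \cite{Moretti}. We take for $a$ a symmetric Borel sum with compact support in $t$. Then $\int_0^\infty K\,dt$ is the Hadamard parametrix of Feynman type, so it differs from $\Delta_F$ by a smooth function $w$ \cite{Rad,SV}. Adding to $K$ the product of $w$ and a bump function on $(0,\infty)$, we arrange that
\begin{equation}\label{eq:K}
\int_0^\infty K(t)\,dt=\Delta_F\quad\text{on }U^2 .
\end{equation}
These conditions determine $K$ up to a negligible line with vanishing integral.

A {\bf graph} $\Gamma$ has vertices $1,\dots,n$ and a set $E$ of edges $e$ with end points $e^\pm$. Tadpoles and multiple edges are allowed, and half--edges may carry derivatives. Some vertices may be {\bf marked}, which means that two of their half--edges are marked. Let $\C$ be the set of cycles, that is, of edge sets of simple closed paths. For a marked vertex $v$, let $\C_v$ be the set of cycles containing both of its marked half--edges. We fix a mass $M$ and define
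\begin{equation}\label{eq:weight}
W_\Gamma(t;s)=\prod_{v\text{ marked}}\Big(\sum_{C\in\C_v}\frac{\partial}{\partial\ell_C}\Big)\prod_{C\in\C}(M^2\ell_C)^{s_C},\qquad \ell_C=i\sum_{e\in C}t_e .
\end{equation}
The $\ell_C$ are treated as independent variables in the differentiation. Given a line $k_e$ for each edge, the {\bf regularised amplitude} is
\begin{equation}\label{eq:amplitude}
\langle u_\Gamma^{(s)},\psi\rangle=\int_{(0,\infty)^E}dt\;W_\Gamma(t;s)\int_{U^n}dx\;\psi(x)\prod_{e\in E}k_e(t_e;x_{e^-},x_{e^+}).
\end{equation}
Unless stated otherwise, $k_e$ is $K$ with the derivatives carried by $e$.

We shall see that near $s=0$ this is a holomorphic function divided by a product of sums of the $s_C$. For such germs we use Speer's finite part \cite{Speer},
\[
\ev h=\frac1{|\C|!}\sum_{\text{orderings of }\C}\ \oint_{1\gg|s_{C_1}|\gg|s_{C_2}|\gg\cdots}h(s)\prod_{C}\frac{ds_C}{2\pi i\,s_C}.
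\]
In one variable this is ordinary minimal subtraction. The map $\ev$ is linear, preserves reality and is multiplicative on functions of disjoint sets of variables. Moreover, Cauchy's formula gives
\begin{equation}\label{eq:evlocal}
\ev h=\ev\,(h|_{s_C=0})\quad\text{if the denominator of $h$ does not contain $s_C$.}
\end{equation}

The {\bf renormalised amplitude} is $u_\Gamma=\ev u_\Gamma^{(s)}$ near the total diagonal. Near any other point of $\M^n$ we group the vertices into {\bf clusters} $I$ of coinciding positions and set
\begin{equation}\label{eq:cluster}
u_\Gamma=\prod_Iu_{\Gamma_I}\prod_{e\text{ joining two clusters}}\Delta_{F,e}.
\end{equation}
Here $\Gamma_I$ is the induced subgraph, and $\Delta_{F,e}$ is the propagator with the derivatives carried by $e$. By convention, such a product is zero if one of the edges removed from $\Gamma$ contains a marked half--edge.

It remains to specify the marked vertices. Let $L=L_\beta+V$. The operator $-L^{(2)}(\phi)$ maps functions to densities. Given a metric $g'$, it has a unique expansion $\sum_jA_j^{a_1\dots a_j}[g']\,\nabla'_{(a_1}\cdots\nabla'_{a_j)}$ in symmetrised covariant derivatives. We determine $g'$ by the equation
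\begin{equation}\label{eq:effective}
g'^{ab}\,dv_{g'}=-A_2^{ab}[g'],\qquad\text{and set}\quad\rho[L]:=dv_{g'} .
\end{equation}
The right hand side of this equation is $g^{ab}dv$ plus a term linear in $V$. Since $D\ne2$, the map $g\mapsto g^{ab}dv$ is locally invertible. Hence iteration gives a unique solution which is a formal power series in $V$ starting with $g$. Each term is a local polynomial in the coefficients of $V^{(2)}(\phi)$ and their derivatives. The equation involves only the total action $L$, and not its splitting into $L_\beta$ and $V$. If $V$ contains no derivatives, then $g'=g$. If the Lagrangian $\mathcal L$ of $L$ contains only first derivatives, then $g'^{ab}dv_{g'}=-\partial^2\mathcal L/\partial(\partial_a\phi)\partial(\partial_b\phi)$.

\begin{defi}\label{def:scheme}
Let $\chi$ be a symbol for a marked leg, and let $\Theta=\frac12\int\vartheta(\phi)\chi^2$, where $\vartheta$ is a local density with compact support. Let $\SS(V,\Theta)$ be the Wick expansion of $\exp\frac i\hbar(V+\Theta)$, in which a pattern of contractions $\Gamma$ has the value $\hbar^{|E|}u_\Gamma$. Self--contractions are included. A leg $\chi$ may be contracted with a leg of either kind and is never left uncontracted. The {\bf cycle scheme} is
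\[
S(V):=\SS(V,\Theta[V]),\qquad\Theta[V]:=\frac12\int\big(\rho[L_\beta+V]-dv\big)\chi^2 .
\]
\end{defi}

Only finitely many graphs contribute to each $T_n$. We show in Section \ref{sec:mero} that $\ev u^{(s)}_\Gamma$ exists, and in Section \ref{sec:local} that \eqref{eq:cluster} is consistent. The axioms are verified in Section \ref{sec:properties}.

\subsection{Meromorphic continuation of the amplitudes}\label{sec:mero}

Number the edges $1,\dots,m$ and consider the sector $t_1\le\dots\le t_m$, with coordinates
\[
t_e=\tau_e\tau_{e+1}\cdots\tau_m,\qquad\tau\in\Sigma:=[0,1]^{m-1}\times[0,\infty).
\]
Let $\gamma_j=\{1,\dots,j\}$. Let $\F$ be the forest of those edges which do not close a cycle with earlier edges, and put $n_j=|\F\cap\gamma_j|$. We define
\[
\Phi=\sum_e\frac{\sigma(x_{e^-},x_{e^+})}{2t_e},\qquad J[b](\tau)=\prod_{f\in\F}t_f^{-D/2}\int_{U^n}e^{i\Phi}\,b(x,\tau)\,dx .
\]
Here $b$ is smooth on $U^n\times\Sigma$, compactly supported in $x$, and rapidly decreasing in $\tau_m$ with all its derivatives.

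\begin{propo}\label{pr:resolution}
If $U$ is sufficiently small, depending on $\Gamma$, the following statements hold.
\begin{enumerate}
\item $J[b]$ is smooth on the closed set $\Sigma$ and rapidly decreasing in $\tau_m$. Each of its seminorms is bounded by a seminorm of $b$.
\item If $x_{e^-}\ne x_{e^+}$ on the support of $b$, then $J[b]$ is smoothly divisible by every power of $t_e$.
\item Let $\delta>0$ and let $b$ be supported close enough to $(p,\dots,p)$. Then all seminorms of $J[b\,e^{-i\kappa\cdot x}]$ decay rapidly in the cone $|\kappa_1+\dots+\kappa_n|\ge\delta|\kappa|$.
\item If $g$ and $b$ depend smoothly on parameters $r$, then so does $J[b]$. Statement c) remains true if one also integrates over $r$ and adjoins the frequency of $r$ to the vector $\kappa_1+\dots+\kappa_n$.
\end{enumerate}
\end{propo}

\begin{proof}
In a chart we put $\xi_e=x_{e^+}-x_{e^-}$ and write $\sigma(x_{e^-},x_{e^+})=\frac12G_e(\xi_e,\xi_e)$. The symmetric matrix $G_e$ is smooth and equals $g$ on the diagonal. As coordinates on $U^n$ we use the $\xi_f$ with $f\in\F$, together with one vertex from each connected component. Then $\xi_e=\sum_{f\in\F}\epsilon_{ef}\xi_f$, where $\epsilon_{ef}=0$ unless $f\le e$. For $f\le e$ the ratio $t_f/t_e$ is a monomial in $\tau_1,\dots,\tau_{m-1}$. Differentiation gives
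\[
\frac{\partial\Phi}{\partial\xi_{f'}}=\sum_{f\in\F}B_{f'f}\,\frac{\xi_f}{t_f},\qquad
B_{f'f}=\frac12\sum_e\Big(\epsilon_{ef'}G_e+\frac12\frac{\partial G_e}{\partial\xi_{f'}}\xi_e\Big)\epsilon_{ef}\frac{t_f}{t_e}.
\]
The matrix $B$ is smooth on $U^n\times\Sigma$ and independent of $\tau_m$. At $(p,\dots,p)$ it equals $\frac12g(p)\otimes\mathsf L\Lambda$, where $\Lambda=\operatorname{diag}(t_f)$ and $\mathsf L_{f'f}=\sum_e\epsilon_{ef'}\epsilon_{ef}/t_e$. The edges of $\F$ alone contribute $\Lambda^{-1}$ to $\mathsf L$, and the other edges contribute a positive semidefinite matrix. Thus $\det\mathsf L\Lambda\ge1$, and by continuity this holds on all of $\Sigma$. By compactness, $B$ is invertible on $U^n\times\Sigma$ for small $U$. We obtain $D$--tuples of smooth vector fields
\begin{equation}\label{eq:X}
X_e:=\sum_{f,f'\in\F}\epsilon_{ef}\frac{t_f}{t_e}(B^{-1})_{ff'}\frac{\partial}{\partial\xi_{f'}},\qquad X_e\Phi=\frac{\xi_e}{t_e}.
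\end{equation}
An integration by parts now yields, componentwise,
\begin{equation}\label{eq:gain}
J[\xi_e\,c]=it_e\,J[\dive(c\,X_e)].
\end{equation}

a) Put $Y_j=\frac14\sum_{e\le j}G_e(\xi_e,X_e)$. By \eqref{eq:X} we have $\tau_j\partial_{\tau_j}\Phi=-Y_j\Phi$, and therefore
\begin{equation}\label{eq:euler}
\tau_j\partial_{\tau_j}J[b]=J\big[\tau_j\partial_{\tau_j}b+Y_jb+(\dive Y_j-\tfrac D2n_j)\,b\big].
\end{equation}
Let $\equiv$ denote equality modulo the ideal generated by $\tau_j$ and the components of the $\xi_f$ with $f\le j$. This ideal contains $\xi_e$ for all $e\le j$, so $Y_jb\equiv0$. For $f\le j$ and any $f'$ we have
\[
B_{f'f}\equiv B^{(j)}_{f'f}:=\frac12\sum_{e\le j}\epsilon_{ef'}G_e\,\epsilon_{ef}\frac{t_f}{t_e},
\]
because $t_f/t_e$ is divisible by $\tau_j$ when $e>j$. In $\dive Y_j$, only the terms in which the derivative hits $\xi_e$ survive modulo the ideal. Hence
\[
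\dive Y_j\equiv\frac12\sum_{f\le j}\sum_{f'}\operatorname{tr}\big((B^{-1})_{ff'}B^{(j)}_{f'f}\big)\equiv\frac12\sum_{f\le j}\operatorname{tr}(B^{-1}B)_{ff}=\frac D2n_j .
\]
So the whole argument of $J$ in \eqref{eq:euler} lies in the ideal. We apply \eqref{eq:gain} and use that $\tau_j$ divides $t_f$ for $f\le j$. This gives $\partial_{\tau_j}J[b]=J[D_jb]$, where $D_j$ is a differential operator with smooth coefficients which are polynomial in $\tau_m$.

Trivially $|J[b]|\le C\prod_j\tau_j^{-Dn_j/2}\sup_x|b|$. Consequently every derivative of $J[b]$ obeys a bound with the same negative powers of $\tau$. Repeated integration in each $\tau_j$, starting from $\tau_j=1$, shows that all derivatives are bounded. This proves a).

b) On the support of $b$ we can write $b=\sum_a\xi_e^ac_a$. The claim follows by iterating \eqref{eq:gain}.

c), d) Let $\partial$ be a simultaneous translation of all vertices, a derivative in $r$, or a linear combination of these. Then $\partial\xi_e=0$, and the smooth vector field
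\[
Z=\partial-\frac14\sum_e(\partial G_e)(\xi_e,X_e)
\]
annihilates $\Phi$. For $\partial=\partial_r$ this expresses $\partial_rJ[b]$ as $J$ of a smooth function, which gives the smoothness in $r$. On the total diagonal $Z$ equals $\partial$. For $\kappa$ in the given cone we can thus choose $\partial$ of unit length such that $|\langle Z,\kappa\rangle|\ge\delta|\kappa|/2$ on the support of $b$. After $N$ integrations by parts with $Z$, the function $b$ is replaced by one whose seminorms are $O(|\kappa|^{-N})$. By a), a given seminorm of $J$ costs a power of $|\kappa|$ which is independent of $N$.
\end{proof}

For $\gamma\subset E$ we write $\lambda_\gamma(s)=\sum_{C\subset\gamma}s_C$. This linear form vanishes precisely when $\gamma$ is a forest.

\begin{propo}\label{pr:mero}
For arbitrary lines $k_e$ and small $U$, the $t$--integral in \eqref{eq:amplitude} converges absolutely when all $\operatorname{Re}s_C$ are large. It continues to a meromorphic family of distributions on $U^n$ with the following properties.
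\begin{enumerate}
\item The poles are simple and lie on hyperplanes $\lambda_\gamma(s)\in\frac12\mathbb Z$ with $\lambda_\gamma\neq0$.
\item If $k_e$ is negligible, or if $x_{e^-}\ne x_{e^+}$ on the support of $\psi$, then only sets $\gamma$ with $e\notin\gamma$ occur.
\item Over the total diagonal, the wave front set of $\ev u^{(s)}_\Gamma$ is conormal to the diagonal. For a smooth family of backgrounds and lines, $\ev u^{(s)}_\Gamma$ is smooth in $r$, and the same statement holds jointly in $(r,x)$.
\end{enumerate}
\end{propo}

\begin{proof}
In a sector, the $x$--integral has the form $\prod_j\tau_j^{\nu_j}J[\psi b_0]$ with $\nu_j\in\frac12\mathbb Z$. Suppose that $\gamma_j$ is a forest. Then $\nu_j$ is an integer. Let $\tau_j\to0$ with the other variables fixed and positive. The lines outside $\gamma_j$ are then fixed smooth functions, and we can integrate out the leaves of $\gamma_j$ one at a time by \eqref{eq:leaf}. So the $x$--integral stays bounded, and by Taylor's formula any negative power of $\tau_j$ can be absorbed in the smooth factor.

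Next, $\ell_C$ equals $it_{\max C}$ times a smooth function which is at least $1$. Hence the sector contributes
\begin{equation}\label{eq:sector}
\int_\Sigma H(\tau;s)\prod_j\tau_j^{\lambda_{\gamma_j}(s)+\nu_j'}\,d\tau .
\end{equation}
Here $H$ is smooth on $\Sigma$, rapidly decreasing in $\tau_m$ and entire in $s$. We have $\nu_j'\in\frac12\mathbb Z$, and $\nu'_j\geq0$ whenever $\lambda_{\gamma_j}=0$. This proves convergence.

Integration by parts in the $\tau_j$ gives the continuation, with at most a simple pole from each $\tau_j$ on a given hyperplane. For the simplicity of the poles one must count hyperplanes separately for each $\gamma_j$: statement a) is to be read as saying that near a given point the denominator of \eqref{eq:sector} contains one factor $\lambda_{\gamma_j}(s)-c_j$ for each $j$ with $\lambda_{\gamma_j}\ne0$. Different $\gamma_j$ may define the same hyperplane, and their factors then multiply.

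In the situation of b), $H$ vanishes to infinite order at $\tau_j=0$ for every $j\ge e$, so these variables produce no poles. Finally, $\ev$ of \eqref{eq:sector} is bounded by finitely many seminorms of $J[\psi b_0]$. Thus c) follows from Proposition \ref{pr:resolution} c) and d).
\end{proof}

The same argument applies to the distributions on which \cite{GHP} is based. There they are continued in one variable at a time, while the joint continuation in \cite{Dang} requires an analytic metric.

\begin{coro}\label{co:sigma}
On a smooth spacetime, $\prod_e(\sigma(x_{e^-},x_{e^+})+i0)^{-z_e}$ continues, near the total diagonal, to a meromorphic family of distributions in $z\in\mathbb C^E$. Its poles lie on the hyperplanes
\[
\sum_{e\in\gamma}z_e-\tfrac D2\operatorname{rk}\gamma\in\mathbb N_0,\qquad\emptyset\ne\gamma\subset E,
\]
where $\operatorname{rk}\gamma$ is the number of edges in a maximal forest of $\gamma$.
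\end{coro}

\begin{proof}
We use $(\sigma+i0)^{-z}=\Gamma(z)^{-1}\int_0^\infty(2it)^{-z}e^{i\sigma/2t}\,dt/t$ and split the integral with a smooth cutoff. The part with large $t$ is smooth in $\sigma$ and entire in $z$, as one sees by expanding the exponential. For a product of the remaining parts, the exponent of $\tau_j$ in front of $J$ is $\frac D2n_j-\sum_{e\le j}z_e-1$. Now apply Proposition \ref{pr:resolution} a).
\end{proof}

\subsection{Locality of the subtraction}\label{sec:local}

In the next lemma the lines are arbitrary, $u_\Gamma=\ev u^{(s)}_\Gamma$ on $U^n$, and $w_e=\int_0^\infty k_e\,dt$. The convention stated after \eqref{eq:cluster} applies.

\begin{lem}\label{le:local}
\begin{enumerate}
\item If $k_e$ is negligible, then $u_\Gamma=w_e\,u_{\Gamma\setminus e}$.
\item The amplitude of a disjoint union of graphs is the tensor product of their amplitudes.
\item Near every point of $U^n$, formula \eqref{eq:cluster} holds with $w_e$ in place of $\Delta_{F,e}$. The product exists by H\"ormander's criterion.
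\end{enumerate}
\end{lem}

\begin{proof}
a) By Proposition \ref{pr:mero} b) and \eqref{eq:evlocal} we may set $s_C=0$ for all cycles $C\ni e$. A term of \eqref{eq:weight} in which such an $\ell_C$ is differentiated contains a factor $s_C$ and drops out. The weight that remains is $W_{\Gamma\setminus e}$, which does not depend on $t_e$.

b) The regularised amplitude factorises, and the factors depend on disjoint sets of variables.

c) Off the diagonal, $w_e$ is an oscillatory integral with phase $\sigma/2t$. Its wave front set is therefore contained in that of $\Delta_F$. Suppose that covectors taken from the wave front sets of the factors, or equal to zero, add up to zero at every vertex. If some edge between two clusters carries a non--zero covector, consider the latest cluster met by such an edge. The non--zero covectors of these edges at that cluster lie in one half of the light cone, so their sum is not zero. But the covectors of $u_{\Gamma_I}$ sum to zero by Proposition \ref{pr:mero} c). This is a contradiction. Hence all covectors vanish, and the product exists \cite[Section 8.2]{Hor}.

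Now multiply each line between two clusters by $1-\zeta(t/\epsilon)$, where $\zeta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. These lines become negligible, so the formula holds by a) and b). Let $\epsilon\to0$. The left hand side converges, since $H$ in \eqref{eq:sector} is divisible by every power of the relevant $t_e$. On the right hand side, the symbols of the oscillatory integrals converge in a symbol class of fixed order. So the modified $w_e$ converge in H\"ormander's topology, in which the product is sequentially continuous.
\end{proof}

By a), the amplitudes do not depend on the choice of $K$ in \eqref{eq:K}. By c), the local definitions \eqref{eq:cluster} agree where they overlap. They therefore define $u_\Gamma\in\mathcal D'(\M^n)$, and \eqref{eq:amplitude} computes this distribution on all of $U^n$.

For fixed $t$, a derivative at a vertex is the sum of the derivatives on its half--edges. This relation passes to $u_\Gamma$. Hence Definition \ref{def:scheme} depends only on the functional $V$, and not on its presentation as an integral.

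\subsection{Properties of the scheme}\label{sec:properties}

\begin{theo}\label{th:main}
On every smooth background of dimension $D\ge3$, the time--ordered products of the cycle scheme have the following properties.
\begin{enumerate}
\item They are symmetric and satisfy causal factorisation, and $T_1(F)=F$ for affine $F$.
\item They are local and covariant. In particular, they are invariant under all isometries preserving $\mu$ and $\Delta_+$.
\item They satisfy the microlocal spectrum condition and depend smoothly on the background.
\item They scale almost homogeneously under $(g,\mu,\phi)\mapsto(\lambda^{-2}g,\lambda^2\mu,\lambda^{(D-2)/2}\phi)$.
\item They are $\phi$--independent and satisfy the Leibniz rule.
\item They satisfy \eqref{eq:source}, and they satisfy \eqref{eq:ppa} for all compactly supported variations of $g$ and $\mu$.
\item They are unitary.
\item For $\mu=m^2+\xi R$ with fixed $\xi$, they depend analytically on the metric in the sense of axiom T5.
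\end{enumerate}
Thus the cycle scheme satisfies the axioms T1--T11 of \cite{HW05}.
\end{theo}

We first state three lemmas. The first two are proved in the appendix. We write
\[
\theta=\tfrac12g^{ab}\dot g_{ab},\qquad (K*OK)(t)=\int_0^tK(t-t')\,O\,K(t')\,dt'
\]
for an operator $O$ from functions to densities.

\begin{lem}\label{le:duhamel}
Let the variation $\beta_r$ be supported in a convex set $U'\Subset U$. Then, on $U'\times U'$,
\[
\dot K=-i\,K*\dot AK-\partial_t(K*\theta\,dv\,K)+N ,
\]
where $N$ is negligible and $\int_0^\infty N\,dt=w_0$. Moreover, $\dot K$ is a line.
\end{lem}

\begin{lem}\label{le:flat}
On Minkowski spacetime with $\mu=0$, one has $\SS(V,\Theta)^*\star\SS(V,\Theta)=1$ for real $V$ and $\Theta$.
\end{lem}

\begin{lem}\label{le:scaling}
Let $Z_\beta$ be a multilinear expression in $n$ smeared covariant monomials. Assume that it does not depend on $\phi$, is supported on the total diagonal, and has the properties b), c) and d). Then its coefficients are covariant polynomials in the curvature, $\mu$ and their derivatives. If $Z_{\beta_r}=O(r^\infty)$ along every compactly supported variation of the massless Minkowski background, then $Z=0$.
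\end{lem}

\begin{proof}
By c), we have $Z_\beta=\int\sum_\alpha c^\alpha_\beta\,f_1\nabla^{\alpha_2}f_2\cdots\nabla^{\alpha_n}f_n\,dv$, where the $f_j$ are the smearing functions and the derivatives are symmetrised. The tensors $c^\alpha_\beta$ are smooth, also in parameters. In normal coordinates at $p$, put $\beta_r=(g(rx),r^2\mu(rx))$ near the origin, and cut this family off so that it is Minkowskian outside a compact set. By b) and d), each component $c$ satisfies
\[
c_{\beta_r}(0)=r^a\Big(c_\beta(p)+\sum_{j\ge1}c_j\log^jr\Big),\qquad r>0,
\]
with a finite sum and a fixed exponent $a$. The left hand side is smooth at $r=0$. So $c_\beta(p)=0$ unless $a\in\mathbb N_0$, and in that case
\[
c_\beta(p)=\frac1{a!}\,\partial_r^ac_{\beta_r}(0)\big|_{r=0}.
\]
This proves the second claim. For the first, regard the Taylor coefficients of $\beta_r$ up to order $r^a$, and the factor $r^{a+1}$ in front of the remainder, as independent parameters. By the chain rule, $c_\beta(p)$ is a polynomial in these Taylor coefficients. In normal coordinates they are polynomials in the curvature, $\mu$ and their covariant derivatives.
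\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
a) Symmetry and the normalisation hold by construction. Suppose that the arguments split into a later and an earlier group. The multilinear components of $\Theta[V]$ are supported in the intersection of the supports of their arguments, so every vertex belongs to one group. No cluster meets both groups, and $\Delta_F=\Delta_+$ on the edges between them. These edges contain no marked half--edge, since otherwise the amplitude vanishes. Thus \eqref{eq:cluster} is Wick's formula for the $\star$--product of the two groups.

b) Changing $\Delta_+$ by $w$ changes $K$ by a negligible line with integral $w$. By Lemma \ref{le:local} a), $S$ then changes to $\alpha_wS$. All other ingredients, namely $\sigma$, the $a_j$, $W_\Gamma$ and $\rho$, are local and covariant.

c) By \eqref{eq:cluster} and Proposition \ref{pr:mero} c), an element of the wave front set of $u_\Gamma$ is a sum of two parts. One consists of covectors of $\Delta_F$ along the edges between clusters, and the other of covectors which sum to zero on each cluster. This is the microlocal spectrum condition. In particular, $T_n$ takes values in the algebra of observables \cite{BF}. The version with parameters follows in the same way.

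d) Under the scaling, $K(t)$ becomes $\lambda^DK(\lambda^2t)$ and $\rho$ becomes $\lambda^{-D}\rho$. A marked vertex is invariant: the factors from $\rho$, $\chi^2$ and $\partial/\partial\ell_C$ are $\lambda^{-D}$, $\lambda^{D-2}$ and $\lambda^2$. So the only deviation from homogeneity is a factor $\lambda^{-2\sum_Cs_C}$. Since $\ev$ annihilates homogeneous terms of non--zero degree, this produces a polynomial in $\log\lambda$.

e) The Leibniz rule was shown in Section \ref{sec:local}. The map $V\mapsto\Theta[V]$ commutes with shifts of $\phi$, and the $u_\Gamma$ do not depend on $\phi$. Hence $S(V(\cdot+\psi))(\phi)=S(V)(\phi+\psi)$, which is $\phi$--independence.

f) A linear term in $V$ does not change $\Theta[V]$. If its leg is contracted, the resulting edge lies on no cycle. So this edge has no marked half--edge, and the weight does not depend on its proper time. Integrating over that proper time gives $\Delta_F$, which proves \eqref{eq:source}.

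We prove \eqref{eq:ppa} by induction on the order $n$ in $V$; the case $n=0$ is trivial. Let $\mathcal R(V)$ be the difference of its two sides. By c) it is linear in $\dot\beta$. As in \cite{HW05}, we first reduce to the total diagonal. If $V_1$ is later than $V_2$, then
\[
\mathcal R(V_1+V_2)=\mathcal R(V_1)\star S(V_2)+S(V_1)\star\mathcal R(V_2).
\]
Indeed, by a partition of unity we may assume that $Q$ is later than $V_2$ or earlier than $V_1$, and in both cases the identity follows from a). By the induction hypothesis, it therefore suffices to prove \eqref{eq:ppa2} when all $n$ arguments are supported near one point $p$.

Since $\rho$ depends only on the total action,
\[
\frac d{d\epsilon}\Theta_\beta[V+\epsilon Q]\Big|_{\epsilon=0}=\frac d{dr}\Theta_{\beta_r}[V]\Big|_{r=0}+\Theta_Q,\qquad\Theta_Q:=\frac12\int\theta\,\chi^2\,dv .
\]
The first term on the right contributes equally to both sides of \eqref{eq:ppa2}. What remains on the left is the derivative of the amplitudes $u_\Gamma$ with the vertices held fixed. What remains of $dS_V(Q)$ is the sum over graphs with one additional vertex $Q$ or $\Theta_Q$.

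The graphs in which this vertex is not joined to any other give $dS_0(Q)S(V)$. Those in which exactly one leg of $Q$ is contracted give $-i\langle S^{(1)},\Delta_F\dot A\phi\rangle$, as in the proof of \eqref{eq:source}. These two terms cancel in \eqref{eq:ppa2}. In all other graphs the new vertex subdivides an edge. Hence \eqref{eq:ppa2} follows from the identity
\begin{equation}\label{eq:graphppa}
\dot u_\Gamma=\sum_{e\in E}\Big(u_{\Gamma,e}^{Q}+u_{\Gamma,e}^{\Theta}+w_{0,e}\,u_{\Gamma\setminus e}\Big).
\end{equation}
Here $u^Q_{\Gamma,e}$ is the amplitude with $-i\dot A$ inserted in $e$. Likewise, $u^\Theta_{\Gamma,e}$ is the amplitude with a marked two--valent vertex $i\theta\,dv$ inserted in $e$. The position of the new vertex is integrated over.

By linearity, we may assume that $\dot\beta$ either vanishes near $p$ or is supported in a small convex neighbourhood of $p$. In the first case $\dot K$ is negligible near $(p,p)$, and the new vertex forms a cluster of its own. Then $u^\Theta_{\Gamma,e}=0$, and \eqref{eq:graphppa} follows from Lemma \ref{le:local} and \eqref{eq:dotDelta}.

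In the second case we take $\operatorname{Re}s$ large, differentiate \eqref{eq:amplitude} and insert Lemma \ref{le:duhamel}. Subdividing $e$ into edges with proper times $t'+t''=t_e$ gives a bijection of cycles which preserves all $\ell_C$. Therefore the term $-iK*\dot AK$ gives exactly the regularised $u^Q_{\Gamma,e}$. In the term $-\partial_t(K*\theta\,dv\,K)$ we integrate by parts in $t_e$. There is no boundary term at $t_e=0$: if $e$ is not a tadpole, the convolution is $O(t_e)$ by \eqref{eq:leaf}, and if it is, the weight vanishes to high order. Since
\[
\partial_{t_e}W_\Gamma=i\sum_{C\ni e}\partial_{\ell_C}W_\Gamma ,
\]
the result is exactly the regularised $u^\Theta_{\Gamma,e}$. We now continue in $s$ and apply $\ev$. By Lemma \ref{le:local} a), the term $N$ gives $w_{0,e}\,u_{\Gamma\setminus e}$. This proves \eqref{eq:graphppa}.

g) For real $V$ let $\mathcal U(V)=S(V)^*\star S(V)$, and let $\mathcal U_n$ be its multilinear components. Note that $d\,\mathcal U_0(Q)=dS_0(Q)+dS_0(Q)^*$, the differential at $V=0$, is a constant. Adding \eqref{eq:ppa} and its adjoint, multiplied by $S^*$ and $S$ respectively, gives
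\[
\frac d{dr}\hat\Omega_r\,\mathcal U_r(V)\Big|_{r=0}=d\,\mathcal U_V(Q)-d\,\mathcal U_0(Q)\,\mathcal U(V).
\]
This holds on every background, so it can be iterated. On the massless Minkowski background all $\mathcal U_n$ with $n\geq1$ vanish by Lemma \ref{le:flat}. Hence all their $r$--derivatives vanish there too, along every compactly supported variation.

Suppose that some $\mathcal U_n$ with $n\ge1$ is not zero on some background. Take $n$ minimal, and then take arguments of minimal total degree in $\phi$. By a) and e), this expression is supported on the total diagonal and does not depend on $\phi$. It inherits b), c) and d) from the $T_n$. By Lemma \ref{le:scaling} it vanishes, a contradiction.

h) There is a prescription $T^0$ satisfying T1--T10. These axioms are preserved by finite renormalisations whose counterterms are real, covariant, of the correct dimension, and polynomial in the curvature and $m^2$ \cite{HW01,HW02,HW05}. Suppose that $T^0$ has been renormalised in this way so that it agrees with $T$ for fewer than $n$ factors, and for $n$ factors of lower total degree in $\phi$. The next difference does not depend on $\phi$ and is supported on the total diagonal. Lemma \ref{le:scaling} applies equally to backgrounds with $\mu=m^2+\xi R$. Together with g), it shows that this difference is again such a counterterm. By induction, $T$ is a finite renormalisation of $T^0$, and so it satisfies T5.
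\end{proof}

In particular, by \cite[Section 5]{HW05}, the interacting field satisfies its equation of motion and the interacting stress--energy tensor is conserved, for every polynomial interaction.

\subsection{Examples}

We work on four--dimensional Minkowski spacetime with $\mu=0$. The regularised propagator of \cite{GHP} is
\[
\Delta^{(\alpha)}=\frac{M^{-2\alpha}}{8\pi^2(\sigma+i0)^{1+\alpha}},\qquad\text{with}\qquad
(\Delta^{(\alpha)})^2=\frac{i\,\delta}{32\pi^2\alpha}+(\Delta_F^2)_\ms+O(\alpha).
\]

\subsubsection{The fish graph}

The fish graph has one cycle. We may use $K_0=i(4\pi it)^{-2}e^{i\sigma/2t}$ without a cutoff, since the region of large $t$ is holomorphic at $s=0$. A Beta integral gives
\[
u^{(s)}=\frac{B(1-s,1-s)\,\Gamma(2-s)}{2^s}\,(\Delta^{(-s/2)})^2,\qquad
u=(\Delta_F^2)_\ms-\frac{i(1+\gamma_E-\log2)}{16\pi^2}\,\delta ,
\]
where $\gamma_E$ is Euler's constant. So for this graph the two schemes differ by a change of $M$.

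The example also shows why the marked vertex is needed. Under $g\mapsto e^{2r}g$, the amplitude $u^{(s)}$ varies by $(-4+2s)u^{(s)}$. Inserting $Q$ in the two edges gives $(-4-2s)u^{(s)}$, and inserting $\Theta_Q$, with $\theta=4$, gives $4s\,u^{(s)}$. The last term survives at $s=0$ because $u^{(s)}$ has a pole.

\subsubsection{The scheme of G\'er\'e, Hack and Pinamonti}

\begin{propo}\label{pr:failure}
The scheme of \cite{GHP} does not satisfy \eqref{eq:ppa} for variations of the metric, for any choice of the Wick polynomials.
\end{propo}

\begin{proof}
Let $g_r=e^{2rh}\eta$, where $h\in C_c^\infty$ equals $1$ near a closed ball $\mathcal B$. Then $\dot A=-2\partial_ah\,\partial^a$. Let $V=\frac12\int f\phi^2d^4x$ with $f$ supported in $\mathcal B$. We compare the connected parts of \eqref{eq:ppa2} at second order in $V$ and at $\phi=0$. A change of the Wick polynomials alters $V$ and $Q$ by constants, which do not contribute. We compute modulo smooth multiples of $\Delta_F$.

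On $\mathcal B\times\mathcal B$, the regularised propagator of $g_r$ is $e^{-2r(1+\alpha)}\Delta^{(\alpha)}$ plus a smooth function. Thus the left hand side is given by the kernel
\[
-4(\Delta_F^2)_\ms-\frac{i}{8\pi^2}\,\delta .
\]
The right hand side is given by the triangle graph $2\Delta^{(\alpha)}\cdot(-i\Delta^{(\alpha)}\dot A\Delta^{(\alpha)})$. Its two--vertex subgraphs are single edges and have no poles, so the forest formula of \cite{GHP} takes the constant term in $\alpha$.

Up to a factor, $\Delta^{(\alpha)}$ equals $\int(it)^{-\alpha}K_0\,dt$. By non--stationary phase, as in Appendix \ref{app:duhamel}, replacing $h$ by $1$ changes the convolution on $\mathcal B\times\mathcal B$ by a smooth function which is holomorphic at $\alpha=0$. The Fourier transform of $\Delta^{(\alpha)}$ is
\[
-i\,c(\alpha)(k^2-i0)^{\alpha-1},\qquad c(\alpha)=(2M^2)^{-\alpha}\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)} .
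\]
For $h=1$ the convolution is therefore $-2c(\alpha)^2c(2\alpha)^{-1}\Delta^{(2\alpha)}=-2(1+O(\alpha^2))\Delta^{(2\alpha)}$. The product $\Delta^{(\alpha)}\Delta^{(2\alpha)}=(\Delta^{(3\alpha/2)})^2$ has a simple pole and the constant term $(\Delta_F^2)_\ms$. Hence the right hand side is $-4(\Delta_F^2)_\ms$. The two sides differ by a non--zero multiple of $\delta$, which is not a smooth multiple of $\Delta_F$.
\end{proof}

\section{Summary and outlook}\label{sec:summary}

We have given a closed formula for the Wick polynomials and time--ordered products of a scalar field which satisfies all the axioms of Hollands and Wald. It requires neither an analytic metric nor a Wick rotation of the spacetime, and it covers every dimension in which the axioms are consistent. Perturbative agreement rests on two facts. The regulator is unchanged when an edge is subdivided, and the density which measures proper time is determined by the total action. The second fact uses $D\ne2$, in accordance with the obstruction found in \cite{HW05}.

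We have not treated fermions or gauge fields. Proposition \ref{pr:resolution} does not depend on the type of field, but perturbative agreement may be obstructed by anomalies in such theories. We have also not developed momentum space formulae on cosmological spacetimes like those of \cite{GHP}.

\appendix
\section{Technical proofs}

\subsection{Variation of the proper--time kernel}\label{app:duhamel}

\begin{proof}[Proof of Lemma \ref{le:duhamel}]
We choose $K_r$ smooth in $r$ and compactly supported in $t$. Since $\dot\sigma$ vanishes on the diagonal, we have $\dot\sigma=c^a\partial\sigma/\partial y^a$ with smooth $c^a$. Hence $\dot K$ is a line.

The kernel $R_r=(i\,dv_r\,\partial_t-A_r)K_r$ is negligible, smoothly in $r$, and $dv_r\,K_r(0)$ is the identity. Differentiating in $r$ gives
\[
(i\,dv\,\partial_t-A)\dot K=\dot AK-i\theta\,dv\,\partial_tK+\dot R,\qquad dv\,\dot K(0)=-\theta\,dv\,K(0).
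\]
Let $\zeta\in C_c^\infty(U)$ equal $1$ near $\overline{U'}$. Using the symmetry of $K$, we find
\[
i\frac d{dt'}\big(K(t-t')\,\zeta\,dv\,\dot K(t')\big)
=K\dot AK-iK\theta\,dv\,\partial_tK+K\zeta\dot R-R^T\zeta\dot K+K[\zeta,A]\dot K .
\]
In each term the left factor is taken at $t-t'$ and the right factor at $t'$. We integrate over $0<t'<t$. The left hand side becomes $i\dot K(t)+iK(t)\theta\,dv\,K(0)$. Since
\[
\partial_t(K*\theta\,dv\,K)=K(t)\theta\,dv\,K(0)+K*\theta\,dv\,\partial_tK,
\]
this is the asserted formula, provided that the last three terms give negligible kernels. For the two terms containing $R$ this follows from \eqref{eq:leaf}.

In the last term, the middle point $z$ ranges over a compact subset of $U\setminus\overline{U'}$. The phase is $\sigma(x,z)/2t''+\sigma(z,y)/2t'$, where $t''=t-t'$. Its gradient in $z$ equals
\[
-\frac{t}{2t't''}\Big(\frac{t'}t\exp_z^{-1}x+\frac{t''}t\exp_z^{-1}y\Big).
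\]
The bracket vanishes only if $z$ lies on the geodesic segment from $x$ to $y$, and this segment is contained in $U'$. Moreover, $t/(t't'')\ge1/\min(t',t'')$. By non--stationary phase, the $z$--integral and all its derivatives are $O(\min(t',t'')^\infty)$. So this term is negligible as well.

Finally, integrating the formula over $t$ and using \eqref{eq:K} and \eqref{eq:dotDelta} gives $\int N\,dt=w_0$.
\end{proof}

\subsection{Unitarity on Minkowski spacetime}

\begin{proof}[Proof of Lemma \ref{le:flat}]
We use the vacuum state and derivatives with constant coefficients. By Wick's theorem it suffices to show that, for every graph with $n\ge1$ vertices,
\[
\E_\Gamma:=\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\;\overline{u_{\Gamma_I}}\;u_{\Gamma_{I^c}}\prod_{e\text{ from }I\text{ to }I^c}\Delta_{+,e}=0 .
\]
We argue by induction on $n$. Since $\E$ is multiplicative on disjoint unions, we may assume that $\Gamma$ is connected. Near a point off the total diagonal, some proper subset $I_0$ of the vertices is later than the rest. By \eqref{eq:cluster}, the propagators between $I_0$ and its complement do not depend on $I\cap I_0$. Summing over $I\cap I_0$ produces the factor $\E_{\Gamma_{I_0}}=0$. Hence $\E_\Gamma$ is supported on the total diagonal.

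\emph{A model with a mass gap.} Every sequence is the moment sequence of a Schwartz function supported in a given half--line \cite{Duran}. Choose a real Schwartz function $\varrho$ supported in $[1,\infty)$, with $\int\varrho=1$ and all higher moments zero. Put $\varphi(t)=\int\varrho(z)e^{-itz}dz$. Then $\varphi=1+O(t^\infty)$ at $t=0$, and
\[
|\varphi(t)|\le C_N(1+|t|)^{-N}e^{\operatorname{Im}t}\quad\text{for }\operatorname{Im}t\le0 .
\]
Thus $K'=i(4\pi it)^{-D/2}e^{i\sigma/2t}\varphi(t)$ is a line. Its integral $\Delta_F'$ is the average, with weight $\varrho(z)$, of the vacuum Feynman propagators of squared mass $z$. Let $\Delta_+'$ be the corresponding average of two--point functions, and define $u'_\Gamma$ and $\E'_\Gamma$ with these data. In flat spacetime the matrix $B$ is invertible everywhere, so \eqref{eq:amplitude} and Lemma \ref{le:local} hold globally. The induction above applies to $\E'$ as well. Consequently the Fourier transform of $\E'_\Gamma$ is a polynomial, apart from the $\delta$--distribution for the total momentum.

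Gaussian integration shows that the Fourier transform of $u'^{(s)}_\Gamma$, apart from this $\delta$--distribution, is
\[
i^{|E|-n+1}\int dt\;W_\Gamma(t;s)\,\mathcal P(it,i\kappa)\,e^{-q(it,\kappa)}\prod_e\varphi(t_e).
\]
Here $\mathcal P(y,i\kappa)$ is a polynomial in $i\kappa$ whose coefficients are sums of real homogeneous functions of $y\in(0,\infty)^E$. The function $q$ is the quotient of the two Symanzik polynomials. It is real, homogeneous of degree one in $y$, and bounded by $C|\kappa|^2\sum_ey_e$. In each sector the first Symanzik polynomial is $\prod_{e\notin\F}y_e$ times a smooth positive function. So the continuation in $s$ is smooth and polynomially bounded in $\kappa$ \cite{Speer}. In particular, all $u'_\Gamma$ are tempered.

For $C|\kappa|^2<1$ we may rotate the common scale of the $t_e$ to $t=-iy$. For real $s$, both $W_\Gamma$ and $\varphi$ are then real. Hence, near $\kappa=0$, the Fourier transform of $u'_\Gamma$ is $i^{1-n}$ times that of a real distribution. The terms $I=\emptyset$ and $I^c=\emptyset$ of $\E'_\Gamma$ therefore cancel near $\kappa=0$.

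In each of the other terms at least one factor $\Delta_+'$ joins $I$ to $I^c$. As in \cite{EG}, such a product is tempered. Its Fourier transform is supported where $\sum_{j\in I}\kappa_j$ is timelike with mass at least $1$. So the polynomial vanishes near $\kappa=0$, and $\E'_\Gamma=0$.

\emph{Comparison.} The difference $w=\Delta'_F-\Delta_F$ is smooth. It is real at spacelike separation, so $w-\bar w$ vanishes to infinite order on the closure of that region. The difference $\Delta'_+-\Delta_+$ equals $w$ for $x\notin J^-(y)$ and $\bar w$ for $x\notin J^+(y)$. It is therefore smooth up to a term supported at $x=y$, and such a term is excluded by the Hadamard condition. Thus each propagator in $\E_\Gamma$ differs from its primed version by $\operatorname{Re}w$ plus a smooth function which vanishes to infinite order on the diagonal.

We expand $\E_\Gamma$ by means of Lemma \ref{le:local} a). The terms containing only $\operatorname{Re}w$ combine into smooth multiples of the $\E'$ of subgraphs, which vanish. Each remaining term is a distribution multiplied by a smooth function which vanishes to infinite order on the total diagonal. A sum of such terms which is supported on the total diagonal is zero, as one sees by shrinking the support of the test function towards the diagonal. Hence $\E_\Gamma=0$.
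\end{proof}

\end{document}
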